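\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{\Large Compact solutions, foliations and pinning for the prescribed curvature problem in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine when the prescribed mean curvature equation has a compact embedded solution in a periodic medium. For a Lipschitz forcing term with zero average and coercive energy, in dimension at most seven, this happens if and only if there is no periodic foliation by planelike minimizers. In that case every large bounded shape lies within a fixed distance of a stable solution, and every interface is pinned. The alternative between foliations and compact local minimizers holds in all dimensions and for all elliptic surface energies, up to the usual singular sets. In particular, a Riemannian torus of dimension at most seven has either a minimal foliation or a closed stable minimal hypersurface in its universal cover.
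\end{abstract}

\section{Introduction}

A problem going back to Yau \cite{yau} asks for which functions $g:\R^d\to\R$ one can find a closed embedded hypersurface whose mean curvature $\kappa$ satisfies
\begin{equation}\label{eq}
\kappa=g.
\end{equation}
The existence theorems in Euclidean space, from \cite{tw} to the min-max constructions of \cite{maz,stryker}, require $g$ to decay, to converge or to keep a sign at infinity. They leave out periodic functions with zero average, which are the ones arising in the homogenization of fronts.

For such functions, \eqref{eq} is usually studied through the energy
\[
F(E)=P(E)-\int_E g\,dx,
\]
under the coercivity assumption that, for some $\Lambda>0$,
\begin{equation}\label{condg}
\int_E g\,dx\le(1-\Lambda)P(E,Q)\qquad\forall E\subset Q=[0,1]^d.
\end{equation}
There are then planelike minimizers in every direction \cite{cdll,ct}. They form laminations, which may fill space or may have gaps \cite{ab,bangaps,cgn}. Much less is known about compact solutions. Novaga and Valdinoci \cite{nv} obtained them in the plane after a perturbation of $g$ which is small in $L^1$. Goldman and Novaga \cite{gn} obtained compact solutions of $\kappa=g+\eps$ for suitable arbitrarily small $\eps\ge0$. On the other hand, \eqref{eq} itself may have no compact solution \cite{bcn}. This leaves the question of deciding for which $g$ it has one.

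By the maximum principle, a foliation by planelike solutions rules out compact solutions. We prove that there is no other obstruction (see Theorem \ref{main}). \emph{Let $2\le d\le7$, and let $g$ be a periodic Lipschitz function with zero average satisfying \eqref{condg}. Then exactly one of the following holds.
\begin{itemize}
\item[(A)] $\R^d$ has a periodic foliation by planelike minimizers of $F$, and \eqref{eq} has no compact embedded solution.
\item[(B)] There are $\eps,L>0$ such that, for every bounded set $\Omega$ and every Lipschitz function $h$ with $\|h\|_\infty\le\eps$, some bounded set $E$ with $\mathcal C^2$ boundary is a stable solution of $\kappa=g+h$ and agrees with $\Omega$ outside the $L$-neighborhood of $\partial\Omega$.
\end{itemize}}
\noindent
Thus a single compact solution, however small or unstable, forces stable solutions of every large-scale shape. It also forces the pinning of every interface moving with velocity $g+h-\kappa$. We show moreover that (B) holds for an open and dense set of $g$ in the $\mathcal C^{0,\alpha}$ norm, when $\alpha<1/(d-1)$.

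We prove the alternative in every dimension and for every smooth elliptic periodic surface energy, allowing singular sets where regularity theory requires them. For Riemannian area and $g=0$, it shows that a torus of dimension $d\le7$ whose universal cover contains no closed minimal hypersurface is foliated by minimal hypersurfaces.

The closest earlier result is the case $d=2$ of this last statement, recently proved by Petrunin \cite{pet} for Riemannian and reversible Finsler metrics. It is akin to Mather's theorem on twist maps without invariant circles \cite{mather}. Its proof uses the classification of minimizing geodesics and builds a closed curve from geodesic arcs, so it is specific to the plane. The nonreversible case is a problem of Schr\"oder, discussed at the end of \cite{pet}, and follows from our theorem. Feldman and Morfe \cite{fm} constructed particular planar media in which every interface is pinned, and asked whether gaps in all rational directions produce stationary bubbles. Our theorem gives the exact condition, in which all directions take part. Gromov \cite{gromov} and Song \cite{song} derived mean convex foliations from the absence of minimal hypersurfaces in general manifolds, and Nguyen \cite{nguyen} gave a min-max criterion for the existence of a minimal foliation of a torus in a given direction.

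Our proof does not select a direction in advance and uses no classification of minimizers. Section \ref{seccal} introduces calibrations. In Section \ref{secbar} we shrink a large cube by small steps which decrease the energy. Either the process stops at a barrier, or it sweeps out a volume of order $R^d$ while spending an energy of order $R^{d-1}$. In the second case we find in the limit a continuous monotone family of minimizers. In Section \ref{secfol} we turn such a family into a periodic foliation. Section \ref{secmain} contains the main theorem and its consequences.

\paragraph{Notation and general assumptions.}
Let $d\ge2$. Periodic means $\Z^d$-periodic. We fix a surface tension $\phi(x,p)$ which is periodic in $x$, positively one-homogeneous in $p$, smooth and positive for $p\ne0$, and such that $D^2_p\phi(x,p)$ is positive definite on $p^\perp$. It need not be even. We denote by $\nu$ the outer normal and by $\kappa$ the first variation of $\int_{\partial^*E}\phi(x,\nu)\,d\HH^{d-1}$. The \emph{Euclidean case} is $\phi=|p|$, where $\kappa=\dive\nu$. The \emph{Riemannian case}, which contains it, is $\phi=(\det\gamma\;\gamma^{ij}p_ip_j)^{1/2}$ for a periodic metric $\gamma$. A \emph{compact solution} is a nonempty bounded open set whose boundary is of class $\mathcal C^2$ and solves the equation.

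We assume that $g$ is periodic and Lipschitz, and that there is a continuous periodic field $\sigma$ with
\begin{equation}\label{sigma}
\dive\sigma=g,\qquad \Phi(x,p):=\phi(x,p)-\sigma(x)\cdot p>0\quad\text{for }p\neq0.
\end{equation}
This is trivial if $g=0$. In the Euclidean case it holds whenever $g$ has zero average and satisfies \eqref{condg}, see \cite{ct} and \cite[Theorem 4.1]{gn}. The letters $c,C$ denote positive constants. We have $c|p|\le\Phi(x,p)\le C|p|$, and we set
\[
F(E,U)=\int_{\partial^*E\cap U}\Phi(x,\nu)\,d\HH^{d-1},\qquad F(E)=F(E,\R^d).
\]
For bounded $E$ this gives $F(E)=\int_{\partial^*E}\phi(x,\nu)\,d\HH^{d-1}-\int_Eg\,dx$. Sets of locally finite perimeter are identified up to null sets, their convergence is that of $L^1_{\rm loc}$, and $\partial E$ is the support of $D\chi_E$. We use two classical facts.

\begin{itemize}
\item[(R)] Let $h$ be bounded and Lipschitz, and let $E$ minimize $F(E)-\int_Eh\,dx$ under variations in small balls. Then $\partial E$ is the disjoint union of a $\mathcal C^2$ hypersurface $\Reg E$, on which $\kappa=g+h$, and of a closed set $\Sing E$ with $\HH^{d-2}(\Sing E)=0$. The singular set is empty if $d\le3$ \cite{ssa,dm}, and in the Riemannian case if $d\le7$ \cite{maggi,simmons}. We call these two situations the \emph{regular cases}.
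\item[(M)] If $E\subset E'$ have $\mathcal C^2$ boundaries solving \eqref{eq} near a common boundary point, then $E=E'$ near that point. This is Hopf's maximum principle, and it is the reason for taking $g$ Lipschitz.
\end{itemize}

\section{Minimizers and calibrations}\label{seccal}

In this section we collect the properties of $F$ that we need. We refer to \cite{afp,giusti,maggi} for sets of finite perimeter. The energy is lower semicontinuous, and for every Borel set $U$
\begin{equation}\label{sub}
F(X\cap Y,U)+F(X\cup Y,U)\le F(X,U)+F(Y,U).
\end{equation}
A set $E$ is a \emph{minimizer} if $F(E,U)\le F(X,U)$ whenever $U$ is bounded and open and $X\Delta E\Subset U$. This includes $\emptyset$ and $\R^d$. Comparison with $E\cup B_r$ and $E\setminus B_r$ gives the usual density estimates \cite{cdll,ct}: for all $x\in\partial E$ and all $r>0$,
\begin{equation}\label{dens}
|B_r(x)\cap E|\ge cr^d,\qquad |B_r(x)\setminus E|\ge cr^d,\qquad P(E,B_r(x))\le Cr^{d-1}.
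\end{equation}
Minimizers form a compact family. More generally, suppose that sets $E_\ell$ satisfy the minimality inequality in $(-\ell,\ell)^d$, up to an additive error tending to zero. Then a subsequence converges to a minimizer. Indeed, comparison with $E_\ell\setminus B_r$ bounds the perimeters, and competitors are glued along spheres as in \cite[Lemma 9.1]{giusti}.

Let $m$ be the standard Gaussian measure, so that $m(X\Delta Y)$ is a distance inducing our convergence. A \emph{sweepout} is the image of a continuous nondecreasing path of sets from $\emptyset$ to $\R^d$. Equivalently, it is an increasing family $(E_t)_{t\in[0,1]}$ with $m(E_t)=t$.

A \emph{lattice} is a compact family of sets which contains $\emptyset$ and $\R^d$ and is stable under finite, hence countable, unions and intersections. A \emph{gap} of a lattice is a pair of elements $A^-\subsetneq A^+$ with no element strictly between them. If a lattice contains a sweepout $(E_t)$, then any two of its elements $A^-\subset A^+$ are joined in it by the continuous nondecreasing path
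\begin{equation}\label{path}
t\mapsto A^-\cup(E_t\cap A^+).
\end{equation}

\begin{lem}\label{fill}
Let $\PP\subset\LL$ be lattices. If the two sets of each gap of $\PP$ are joined by a continuous nondecreasing path in $\LL$, then $\LL$ contains a sweepout. In particular, a lattice without gaps contains a sweepout.
\end{lem}

\begin{proof}
A maximal totally ordered subfamily of $\PP$ is closed, so its image under $m$ is a compact set containing $0$ and $1$. By maximality, each complementary interval comes from a gap of $\PP$. Inserting the corresponding paths, we get a totally ordered family on which $m$ takes every value in $[0,1]$.
\end{proof}

A \emph{calibration} is a field $z\in L^\infty(\R^d;\R^d)$ with $\dive z=0$ and $z(x)\cdot p\le\Phi(x,p)$ for a.e.\ $x$ and all $p$. Calibrations form a bounded convex set, compact and metrizable for the weak-$*$ topology. We define the distribution
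\[
e(E,z)=F(E,\cdot)+\dive(z\chi_E).
\]
For smooth $z$ it is the measure $(\Phi(x,\nu)-z\cdot\nu)\HH^{d-1}$ on $\partial^*E$. By mollifying $z$ and using the uniform continuity of $\Phi$ in $x$, we see that it is always a measure, with
\begin{equation}\label{ebound}
0\le e(E,z)\le C\,P(E,\cdot).
\end{equation}
For $0\le\eta\in\mathcal C^1_c(\R^d)$, the quantity $\int\eta\,de(E,z)$ is affine in $z$ and jointly lower semicontinuous in $(E,z)$. If $X\Delta E\Subset U$ and $\eta=1$ on $U$, then
\begin{equation}\label{null}
\int\eta\,de(X,z)-\int\eta\,de(E,z)=F(X,U)-F(E,U).
\end{equation}

We say that $z$ \emph{calibrates} $E$ if $e(E,z)=0$, and we denote by $\LL(z)$ the family of these sets. They are minimizers by \eqref{null}. By \eqref{sub} and lower semicontinuity, $\LL(z)$ is a lattice. Since $e(E,z')-e(E,z)=\dive((z'-z)\chi_E)$, we have
\begin{equation}\label{loc}
e(E,z')-e(E,z)=\dive\big((z'-z)\chi_{E\setminus A}\big)\qquad\text{if }A\subset E,\ A\in\LL(z)\cap\LL(z').
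\end{equation}
For $k\in\Z^d$ we write $z^k=z(\cdot-k)$. Thus $z$ calibrates $E$ if and only if $z^k$ calibrates $E+k$.

The next lemma is a form of the standard duality between minimizers and calibrations, see for instance \cite{ct,cgn}.

\begin{lem}\label{hb}
Every totally ordered family of minimizers is contained in some $\LL(z)$. If the family is invariant under integer translations, then $z$ can be chosen periodic.
\end{lem}

\begin{proof}
By weak-$*$ compactness, it is enough to consider finitely many minimizers $E_1\subset\dots\subset E_N$ and one function $\eta\in\mathcal C_c^\infty(\R^d;[0,1])$, and to find $z$ with $\sum_j\int\eta\,de(E_j,z)=0$. Let $u=\sum_j\chi_{E_j}$. By the coarea formula, $u$ minimizes $\int\Phi(x,-Du)$ under compactly supported variations. Comparison with $(1-\eta)u+w$, for $w\in\mathcal C_c^\infty(\R^d)$, gives
\[
a:=\sum_j\int_{\partial^*E_j}\eta\,\Phi(x,\nu)\,d\HH^{d-1}\le\int\Phi(x,u\nabla\eta-\nabla w)\,dx.
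\]
If $a=0$ we take $z=0$. Otherwise the linear form $s\,u\nabla\eta-\nabla w\mapsto sa$ is well defined on a subspace of $L^1(\R^d;\R^d)$, and is dominated by the sublinear functional $\xi\mapsto\int\Phi(x,\xi)\,dx$. Its Hahn--Banach extension is represented by a calibration $z$ with $\int u\,z\cdot\nabla\eta\,dx=a$, as required.

If the family is invariant, it is calibrated by every $z^k$. It is then calibrated by any weak-$*$ limit point of the averages $n^{-d}\sum_{k\in\{1,\dots,n\}^d}z^k$, and such a limit is periodic.
\end{proof}

\section{Existence of barriers}\label{secbar}

We call a bounded set $K$ an \emph{$\eps$-barrier} if
\begin{equation}\label{barrier}
F(X)\ge F(K)+\eps|K\setminus X|\qquad\text{for all }X\subset K\text{ with }|K\setminus X|\le\eps.
\end{equation}
This property is preserved under integer translations and when $\eps$ decreases. In this section we show that barriers exist unless there is a sweepout by minimizers.

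Let $R$ be a positive integer, and set
\[
Q_R=(0,R)^d,\qquad\eps=1/R,\qquad H(E)=F(E)+\eps|E|.
\]
Then $H$ satisfies \eqref{sub} and $H(Q_R)\le CR^{d-1}$. Starting from $E_0=Q_R$, let $E_{n+1}$ be a solution of
\[
\min\big\{H(E):\ E\subset E_n,\ |E_n\setminus E|\le2\eps\big\},
\]
and let $K=\bigcap_nE_n$. For an open set $U\subset Q_R$, we measure how far the whole sequence is from being minimizing in $U$ by
\[
\delta(U)=\sup\big\{H(E_n)-H(X):\ n\ge0,\ X\Delta E_n\subset U\big\}.
\]
The scheme is a crude variant of that of \cite{atw}, and (i) below is the familiar propagation of outward minimality, see \cite{dl}. The main point is (iii), whose proof is in the spirit of the greedy algorithm for submodular functions \cite{edmonds}.

\begin{lem}\label{shrink}
The following properties hold.
\begin{itemize}
\item[(i)] If $E$ is one of the $E_n$ or $E=K$, then $H(X\cap E)\le H(X)$ for all $X\subset Q_R$.
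\item[(ii)] $K$ is an $\eps$-barrier, possibly empty, and $P(K)\le CR^{d-1}$.
\item[(iii)] If $U_1,\dots,U_N\subset Q_R$ are disjoint open sets, then $\sum_i\delta(U_i)\le H(Q_R)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{sub}, the property is equivalent to $H(E)\le H(X)$ for all $X$ with $E\subset X\subset Q_R$. It is trivial for $E_0$. If it holds for $E_n$ and $E_{n+1}\subset X\subset Q_R$, then
\[
H(X)\ge H(X\cap E_n)\ge H(E_{n+1}),
\]
since $X\cap E_n$ competes with $E_{n+1}$. The case of $K$ follows by lower semicontinuity.

(ii) If $X\subset K$ and $|K\setminus X|\le\eps$, then $X$ competes with $E_{n+1}$ for large $n$. Hence $H(X)\ge H(E_{n+1})\ge H(K)$, which is \eqref{barrier}. The perimeter bound follows from $H(K)\le H(Q_R)$.

(iii) For each $i$ choose a set $A_i$ among the $E_n$ and a set $X_i$ with $X_i\Delta A_i\subset U_i$. We must bound $\sum_i(H(A_i)-H(X_i))$. By (i) we may replace $X_i$ with $X_i\cap A_i$. After relabelling, $A_1\subset\dots\subset A_N$. Let
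\[
Y_i=X_i\cap\dots\cap X_N,\qquad Y_{N+1}=Q_R.
\]
For $j>i$ we have $A_i\setminus X_i\subset A_j\setminus U_j\subset X_j$. Hence $A_i\subset X_i\cup Y_{i+1}$, and (i) and \eqref{sub} give
\[
H(A_i)+H(Y_i)\le H(X_i\cup Y_{i+1})+H(X_i\cap Y_{i+1})\le H(X_i)+H(Y_{i+1}).
\]
Summing over $i$, we obtain $\sum_i(H(A_i)-H(X_i))\le H(Q_R)-H(Y_1)\le H(Q_R)$.
\end{proof}

\begin{prop}\label{propbar}
If there is no sweepout consisting of minimizers, then for some $\eps>0$ there is an $\eps$-barrier containing $Q$.
\end{prop}

\begin{proof}
Suppose that no barrier contains $Q$. Given an integer $\ell\ge1$, we run the scheme with $R=(2\ell)^{d+1}$ and divide $Q_R$ into $2\ell R^{d-1}$ open cubes of side $2\ell$. By Lemma \ref{shrink}, one of them, say $U$, satisfies
\[
\delta(U)+P(K,U)\le C/\ell.
\]
After an integer translation of the whole construction, $U=(-\ell,\ell)^d$. Since $\eps|U|=1/(2\ell)$, every $E_n$ minimizes $F$ in $U$ up to an error $C/\ell$.

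By the relative isoperimetric inequality in $U$, one of the volumes $|U\cap K|$ and $|U\setminus K|$ is at most $C/\ell$. We claim that, for large $\ell$, it is the first. Let $v(s)=|B_s\setminus K|$ for $s\le2\sqrt d$. The inequality $H(K)\le H(K\cup B_s)$ and the isoperimetric inequality give
\[
c\,v^{\frac{d-1}{d}}\le v'+\eps v\qquad\text{for a.e. }s.
\]
For small $\eps$ the last term is absorbed by the left-hand side. As $K$ does not contain $Q$, we have $v(\sqrt d)>0$, and integration gives $v(2\sqrt d)\ge c$. This proves the claim.

Consequently $m(K)\to0$ and $m(E_0)\to1$ as $\ell\to\infty$, while $0\le m(E_n)-m(E_{n+1})\le2\eps$. For $t\in(0,1)$ and $\ell$ large, let $E^\ell_t$ be the first $E_n$ with $m(E_n)\le t$. These sets are nondecreasing in $t$, and $m(E_t^\ell)\to t$. Along a diagonal subsequence, they converge for every rational $t$ to nested minimizers $E_t$ with $m(E_t)=t$. The closure of this family is a sweepout consisting of minimizers.
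\end{proof}

\section{Existence of periodic foliations}\label{secfol}

The sweepout found above has no reason to be periodic, and its elements are not known to be planelike. In this section we replace it with one having both properties.

\begin{defi}\label{deffol}
A \emph{periodic foliation} is a sweepout $(E_t)$ consisting of minimizers such that:
\begin{itemize}
\item[(a)] the family is invariant under integer translations;
\item[(b)] there are a unit vector $p$, a constant $C$ and numbers $c_t$ such that
\begin{equation}\label{planelike}
\{x\cdot p<c_t-C\}\subset E_t\subset\{x\cdot p<c_t+C\}\qquad\text{for }0<t<1;
\end{equation}
\item[(c)] the boundaries $\partial E_t$ cover $\R^d$, and the hypersurfaces $\Reg E_t$ are connected and pairwise disjoint.
\end{itemize}
\end{defi}

In the regular cases, each point lies on exactly one leaf $\partial E_t$, and by regularity theory the leaves depend continuously on $t$ in $\mathcal C^1_{\rm loc}$. We then have a continuous foliation with $\mathcal C^2$ leaves, which descends to the torus $\R^d/\Z^d$.

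\subsection{Periodic calibrations.}

We say that a calibration $z$ is \emph{complete} if $\LL(z)$ contains a sweepout. Integer translations preserve completeness. So do weak-$*$ limits, by the Arzel\`a--Ascoli theorem for the paths $t\mapsto E_t$ and the lower semicontinuity of $e$. Let
\[
\PP(z)=\bigcap_{k\in\Z^d}\LL(z^k).
\]
This is a lattice, and it is the largest translation invariant subfamily of $\LL(z)$.

Let $(A^-,A^+)$ be a gap of $\PP(z)$ and let $G=A^+\setminus A^-$. For $X\in\PP(z)$, the set $A^-\cup(X\cap A^+)$ equals $A^-$ or $A^+$. Therefore
\begin{equation}\label{atom}
\text{every $X\in\PP(z)$ either contains $G$ or is disjoint from $G$.}
\end{equation}
It follows that the sets $G$ associated with two gaps are equal or disjoint. In particular, $G+k$ is disjoint from $G$ unless $k$ belongs to the group
\[
\Gamma=\{k\in\Z^d:\ G+k=G\}.
\]
Replacing $A^\pm$ with $\bigcup_{k\in\Gamma}(A^\pm+k)$ does not change $G$, and by \eqref{atom} the new pair is again a gap. We may thus assume that $A^\pm$ are $\Gamma$-invariant.

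\begin{lem}\label{key}
Let $z$ be complete, and let $A^\pm$, $G$, $\Gamma$ be as above. There exist a complete calibration $\tilde z$ with $\PP(z)\subset\PP(\tilde z)$ and a set $E$ with $A^-\subsetneq E\subsetneq A^+$, such that $E\in\LL(\tilde z^k)$ for every $k\in\Gamma$.
\end{lem}

\begin{proof}
If $\Gamma=\{0\}$, take $\tilde z=z$ and choose $E$ on the path \eqref{path}. Otherwise let $k_1,\dots,k_r$ be a basis of $\Gamma$, and let $\pi:\R^d\to\R^r$ be a linear map sending it to the canonical basis. Set
\[
D=G\cap\pi^{-1}([0,1)^r),\qquad W_\rho=\pi^{-1}([-\rho,\rho)^r),\qquad\Gamma_\rho=\Gamma\cap W_\rho.
\]
The sets $D+n$, $n\in\Gamma$, form a partition of $G$. All the integer translates of $D$ are pairwise disjoint, so that $0<|D|\le1$, even though $D$ may be unbounded. For integer $\rho$ we have $|G\cap W_\rho|=(2\rho)^r|D|$.

For each positive integer $R$, the path \eqref{path} provides a set $S=S_R\subset G$ with
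\[
A^-\cup S\in\LL(z),\qquad|S\cap W_R|=\tfrac12|G\cap W_R|.
\]
For $k,n\in\Gamma$ we let $\mu_k=e(A^-\cup S,z^k)$ and
\begin{gather*}
u(n)=\frac{|S\cap(D+n)|}{|D|},\qquad a(n)=\sum_{i=1}^r\frac{|(S\Delta(S-k_i))\cap(D+n)|}{|D|},\\
b(n)=a(n)+\min\{u(n),1-u(n)\},\qquad\NN(\rho,\theta)=\{n\in\Gamma_\rho:\ b(n)\ge\theta\}.
\end{gather*}
All these objects depend on $R$. Note that $a\le r$ and $|u(n+k_i)-u(n)|\le a(n)$. We look for points $n$ at which $b$ is bounded below and near which the measures $\mu_k$ are small.

\smallskip
\noindent\emph{Step 1.} We show that for $k\in\Gamma$ and all integers $\rho$ large enough in terms of $k$,
\begin{equation}\label{flux}
\mu_k(W_\rho)\le C_k\Big(\frac1\rho\sum_{n\in\Gamma_{2\rho}}a(n)+\rho^{r-2}\Big),
\end{equation}
with $C_k$ independent of $R$ and $\rho$. By \eqref{loc}, $\mu_k=\dive((z^k-z)\chi_S)$. Let $\eta\ge0$ be a smooth function of $\pi x$, equal to $1$ on $W_\rho$ and supported in $W_{3\rho/2}$, with $|\nabla\eta|\le C/\rho$ and $|\nabla^2\eta|\le C/\rho^2$. We test $\mu_k$ with $\eta(x)\zeta(x/s)$, where $\zeta$ is a standard cutoff, and let $s\to\infty$. The term containing $\nabla\zeta$ tends to zero because $|G\cap W_{2\rho}|<\infty$. We obtain
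\begin{align*}
\mu_k(W_\rho)&\le\int_S(z-z^k)\cdot\nabla\eta\,dx\\
&=\int(\chi_S-\chi_{S-k})\,z\cdot\nabla\eta\,dx+\int_{S-k}z\cdot\big(\nabla\eta-\nabla\eta(\cdot+k)\big)\,dx\\
&\le\frac C\rho\,\big|(S\Delta(S-k))\cap W_{3\rho/2}\big|+\frac{C|k|}{\rho^2}\,|G\cap W_{2\rho}|.
\end{align*}
Writing $k$ as a sum of vectors $\pm k_i$ gives \eqref{flux}.

\smallskip
\noindent\emph{Step 2.} We show that
\begin{equation}\label{many}
\sharp\NN(R,1/4)\ge cR^{r-1}.
\end{equation}
We may suppose that $\NN(R,1/4)$ contains at most a tenth of the points of $\Gamma_R$. At the other points $u<1/4$ or $u>3/4$. Since the average of $u$ on $\Gamma_R$ is $1/2$, each of the sets $\{u>1/2\}$ and $\{u\le1/2\}$ then contains at least a fifth of $\Gamma_R$. By the isoperimetric inequality in a discrete cube, at least $cR^{r-1}$ pairs $(n,n+k_i)$ in $\Gamma_R$ have one point in each set. For such a pair $|u(n)-1/2|\le a(n)$, so that $b(n)\ge1/2$. This proves \eqref{many}.

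\smallskip
\noindent\emph{Step 3.} We claim that there are $\theta>0$, $j\in\{1,4\}$ and a sequence $R\to\infty$ along which
\begin{equation}\label{ratio}
\frac{\mu_k(W_{2jR})}{\sharp\NN(jR,\theta)}\to0\qquad\text{for every }k\in\Gamma.
\end{equation}

\noindent\emph{Case 1.} For some $\theta>0$, the ratio $\sharp\NN(4R,\theta)/R^{r-1}$ tends to infinity along a sequence. Since $a\le r$, \eqref{flux} gives $\mu_k(W_{8R})\le C_kR^{r-1}$, and \eqref{ratio} holds with $j=4$.

\noindent\emph{Case 2.} This ratio is bounded for every $\theta>0$. From
\[
\sum_{n\in\Gamma_{4R}}a(n)\le\theta(8R)^r+r\,\sharp\NN(4R,\theta)
\]
we see that the sum is $o(R^r)$. Then $\mu_k(W_{2R})=o(R^{r-1})$ by \eqref{flux}. In view of \eqref{many}, \eqref{ratio} holds with $j=1$ and $\theta=1/4$.

\smallskip
\noindent\emph{Step 4.} Fix an integer $\ell\ge1$. For large $R$, the balls $B_\ell(n)$ with $n\in\Gamma_{jR}$ are contained in $W_{2jR}$, and their overlap is bounded in terms of $\ell$. Averaging over $n\in\NN(jR,\theta)$ and using \eqref{ratio}, we find $R=R_\ell$ and $n_\ell\in\Gamma$ with
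\[
b(n_\ell)\ge\theta,\qquad\sum_{k\in\Gamma,\ |k|\le\ell}\mu_k(B_\ell(n_\ell))\le\frac1\ell.
\]
Along a subsequence, the calibrations $z^{-n_\ell}$ converge weakly-$*$ to some $\tilde z$, and the minimizers $(A^-\cup S_{R_\ell})-n_\ell$ converge to a set $E$ between $A^-$ and $A^+$. The calibration $\tilde z$ is complete and calibrates the invariant family $\PP(z)$. By lower semicontinuity, $e(E,\tilde z^k)=0$ for all $k\in\Gamma$.

Finally, since $|D|<\infty$, the inequality $b(n_\ell)\ge\theta$ passes to the limit: the quantity $b(0)$ computed with $S=E\setminus A^-$ is at least $\theta$. It vanishes for $S=\emptyset$ and for $S=G$, so that $E\ne A^\pm$.
\end{proof}

\begin{prop}\label{periodic}
If there is a complete calibration, then there is a periodic complete calibration.
\end{prop}

\begin{proof}
We order the lattices $\PP(z)$, with $z$ complete, by inclusion. Given a totally ordered collection $(\PP_\alpha)$ of them, the sets $\{z\text{ complete}:\PP_\alpha\subset\LL(z)\}$ are nested, nonempty and compact. Any $z$ in their intersection has $\PP_\alpha\subset\PP(z)$ for all $\alpha$. By Zorn's lemma, there is a complete $z$ for which $\PP=\PP(z)$ is maximal.

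Suppose that $\PP$ has a gap, and let $\tilde z$ and $E$ be given by Lemma \ref{key}. Let $J$ be a set of representatives of $\Z^d/\Gamma$. The sets $G+j$, $j\in J$, are disjoint, and we define
\[
z'=\tilde z+\sum_{j\in J}(\tilde z^j-\tilde z)\chi_{G+j}.
\]
Both $\tilde z$ and $\tilde z^j$ calibrate $A^\pm+j$, so each term of the sum is divergence free by \eqref{loc}. Hence $z'$ is a calibration. If $X\in\PP$, then by \eqref{atom} the field $(z'-\tilde z)\chi_X$ is the sum of some of these terms, and $e(X,z')=e(X,\tilde z)=0$. Thus $\PP\subset\LL(z')$.

Let $(X^-,X^+)$ be any gap of $\PP$. The set $X^+\setminus X^-$ is either one of the $G+j$ or disjoint from all of them. On this set, $z'$ therefore coincides with a single translate of $\tilde z$. By \eqref{loc}, a set between $X^-$ and $X^+$ is calibrated by $z'$ if and only if it is calibrated by that translate. This has two consequences.

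First, the translates of $\tilde z$ are complete, so \eqref{path} and Lemma \ref{fill} show that $z'$ is complete. Second, for $j\in J$ and $k\in\Gamma$, the set $E+k+j$ lies between $A^-+j$ and $A^++j$ and is calibrated by $\tilde z^j$, hence by $z'$. Thus $\PP(z')$ contains both $\PP$ and $E$, which contradicts maximality.

It follows that $\PP$ has no gap, and it contains a sweepout by Lemma \ref{fill}. Averaging the translates of $z$, as in Lemma \ref{hb}, gives a periodic calibration of all the sets of $\PP$.
\end{proof}

\subsection{Structure of the calibrated sets.}

Results close to the next one can be found in \cite{ab,cgn}. We give a proof which covers our setting, including singular boundaries. We use the following consequences of general position. If $\Sigma\subset\R^d$ is closed and $\HH^{d-2}(\Sigma)=0$, then $\R^d\setminus\Sigma$ is connected and simply connected, and removing $\Sigma$ does not disconnect a connected $\mathcal C^2$ hypersurface.

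\begin{prop}\label{structure}
If $z$ is a periodic complete calibration, then $\LL(z)$ is a periodic foliation.
\end{prop}

\begin{proof}
The lattice $\LL(z)$ is invariant under integer translations. We call $E\in\LL(z)$ \emph{simple} if $\Reg E$ is nonempty and connected.

\smallskip
\noindent\emph{Step 1.} Let $E\ne E'$ be simple. We show that they do not coincide near any common boundary point, and that one of the four sets
\begin{equation}\label{four}
E\setminus E',\qquad E'\setminus E,\qquad E\cap E',\qquad(E\cup E')^c
\end{equation}
is null. Let $\Sigma$ be the union of the singular sets of the minimizers $E$, $E'$, $E\cap E'$ and $E\cup E'$. The hypersurfaces $M=\partial E\setminus\Sigma$ and $M'=\partial E'\setminus\Sigma$ are connected.

Suppose that $x\in M\cap M'$. If $x$ belonged neither to $\partial(E\cap E')$ nor to $\partial(E\cup E')$, then $E'=E^c$ near $x$. This is impossible, because $e(E,z)+e(E^c,z)\ge cP(E,\cdot)$. We can thus apply (M) to compare both sets with $E\cap E'$ or with $E\cup E'$, and we get $E=E'$ near $x$. By connectedness $M=M'$, and $\chi_E-\chi_{E'}$ is locally constant in $\R^d\setminus\Sigma$, hence zero. This contradiction shows that $M\cap M'=\emptyset$, which gives the first assertion.

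Since $M'$ is connected, one of the sets $E,E^c$, say $Y$, is null in a neighborhood of $M'$. Likewise one of the sets $E',E'^c$, say $Y'$, is null in a neighborhood of $M$. Then $\chi_{Y\cap Y'}$ is locally constant in $\R^d\setminus\Sigma$ and vanishes near $M$, so $Y\cap Y'$ is null.

\smallskip
\noindent\emph{Step 2.} We show that a simple set $E$ is planelike. For $k\in\Z^d$ and large $\rho$, \eqref{dens} gives $|(E\Delta(E+k))\cap B_\rho|\le C_k\rho^{d-1}$, while $E$ and $E^c$ have volume at least $c\rho^d$ in $B_\rho$. For $E'=E+k$, the last two sets in \eqref{four} are therefore not null. Hence $E$ and $E+k$ are nested.

The semigroup $\Pi=\{k\in\Z^d:E+k\subset E\}$ thus satisfies $\Pi\cup(-\Pi)=\Z^d$. It is not all of $\Z^d$, since a periodic $E$ would violate the perimeter bound in \eqref{dens}. If $k\notin\Pi$, then $E+k\supsetneq E$, so no positive multiple of $k$ lies in $\Pi$. The convex cone generated by $\Pi$ then misses $k$, and is contained in a half-space $\{x\cdot p\le0\}$ with $|p|=1$. Consequently
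\begin{equation}\label{birk}
E+k\subset E\qquad\text{for all }k\in\Z^d\text{ with }k\cdot p<0.
\end{equation}
Let $x_0\in\partial E$. By \eqref{dens} and the relative isoperimetric inequality, at most $C\rho^{d-1}$ of the cubes $Q+k$ contained in $B_\rho(x_0)$ meet $\partial E$. For some $\rho$ independent of $E$, this ball therefore contains one such cube inside $E$ and one inside $E^c$. Translating these two cubes by means of \eqref{birk}, we obtain \eqref{planelike} for $E$, with $c_t$ replaced by $x_0\cdot p$.

\smallskip
\noindent\emph{Step 3.} Let $E,E'$ be simple, with directions $p,p'$. If $p'\ne\pm p$, none of the sets \eqref{four} is null, which contradicts Step 1. If $p'=-p$, then for a suitable $k$ the minimizer $E\cap(E'+k)$ is nonempty and contained in a slab, which contradicts \eqref{dens}. Hence $p'=p$, and by Step 1 the sets $E$ and $E'$ are nested.

\smallskip
\noindent\emph{Step 4.} We show that every $E\in\LL(z)$ other than $\emptyset$ and $\R^d$ is simple. A component $M$ of $\Reg E$ is closed in the simply connected set $V=\R^d\setminus\Sing E$, so it divides $V$ into two parts. Let $E_M$ be the part which agrees with $E$ near $M$. Its topological boundary is contained in $\partial E$, so it has locally finite perimeter. Near each point of $V$ it coincides with $E$, $\emptyset$ or $\R^d$. Hence $e(E_M,z)$ vanishes in $V$, and everywhere by \eqref{ebound}. As $\partial E_M=\overline M$, the set $E_M$ is simple.

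If $\Reg E$ is disconnected, there is an arc in $V$ which meets $\partial E$ only at its endpoints $x_1\in M_1$ and $x_2\in M_2$, where $M_1\ne M_2$ are components. If the arc runs in $E$, then $x_2$ is interior to $E_{M_1}$ and $x_1$ is interior to $E_{M_2}$. If it runs in $E^c$, the same holds for the complements. In both cases $E_{M_1}$ and $E_{M_2}$ are not nested, which contradicts Step 3.

\smallskip
\noindent\emph{Step 5.} The lattice $\LL(z)$ is totally ordered, so it coincides with the sweepout $(E_t)$ that it contains. We have proved (a), (b) and the connectedness in (c). The hypersurfaces $\Reg E_t$ are disjoint by (M) and Step 1. Finally, fix $x\in\R^d$ and consider the sets
\[
\{t:\ x\in\operatorname{supp}\chi_{E_t}\},\qquad\{t:\ x\in\operatorname{supp}\chi_{E_t^c}\}.
\]
They are nonempty, they cover $[0,1]$, and they are closed by \eqref{dens}. They therefore have a common element $t$, and $x\in\partial E_t$.
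\end{proof}

Lemma \ref{hb} and Propositions \ref{periodic} and \ref{structure} together give the following result.

\begin{thm}\label{thfol}
If there is a sweepout consisting of minimizers, then there is a periodic foliation.
\end{thm}

\section{Existence of compact solutions}\label{secmain}

For $h\in L^\infty(\R^d)$, not necessarily periodic, let $F_h(E)=F(E)-\int_Eh\,dx$. A bounded set $E$ is a \emph{local minimizer} of $F_h$ if $F_h(E)\le F_h(X)$ for all bounded $X$ with $|X\Delta E|$ small enough. In the regular cases and for Lipschitz $h$, a nonempty local minimizer is a stable compact solution of $\kappa=g+h$, by (R).

\subsection{The alternative.}

\begin{thm}\label{main}
Let $d\ge2$, and let $\phi$ and $g$ satisfy the general assumptions. Exactly one of the following holds.
\begin{itemize}
\item[(A)] There is a periodic foliation.
\item[(B)] There are $\eps,L>0$ such that, for every bounded $\Omega\subset\R^d$ and every $h$ with $\|h\|_\infty\le\eps$, the functional $F_h$ has a local minimizer $E$ with
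\[
E\Delta\Omega\subset\{x:\ \dist(x,\partial\Omega)\le L\}.
\]
\end{itemize}
If (A) holds, then $F$ has no nonempty local minimizer and, in the regular cases, \eqref{eq} has no compact solution.
\end{thm}

\begin{proof}
\emph{Case 1.} There is no periodic foliation. By Theorem \ref{thfol}, no sweepout consists of minimizers. Passing to complements, the same is true for the energy $\check F(E,U)=F(E^c,U)$, which corresponds to $\phi(x,-p)$ and $-g$. By Proposition \ref{propbar}, there are $\eps,L>0$, an $\eps$-barrier $K$ for $F$ and an $\eps$-barrier $\check K$ for $\check F$, both containing $Q$ and contained in $B_{L/2}$. Let
\[
I=\bigcup_{B_{L/2}(k)\subset\Omega}(K+k),\qquad O=\bigcup_{B_{L/2}(k)\subset\Omega^c}(\check K+k),
\]
where $k$ ranges over $\Z^d$. Then $I\subset\Omega$ and $O\subset\Omega^c$. If $x\in Q+k$ and $\dist(x,\partial\Omega)>L$, the ball $B_{L/2}(k)$ does not meet $\partial\Omega$. Hence $I\cup O$ contains $\{\dist(\cdot,\partial\Omega)>L\}$, and in particular $O^c$ is bounded. Let $E$ minimize $F_h$ under the constraint $I\subset E\subset O^c$. It remains to show that $E$ is a local minimizer.

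Let $X$ be bounded, with $|X\Delta E|\le\eps$, and let $K'$ be one of the translates forming $I$. Since $|K'\setminus X|\le\eps$, \eqref{sub} and \eqref{barrier} give
\[
F(X\cup K')\le F(X)+F(K')-F(K'\cap X)\le F(X)-\eps|K'\setminus X|.
\]
Thus $F_h(X\cup K')\le F_h(X)$. If $\check K'$ is one of the translates forming $O$, the same computation for $\check F$ and $X^c$ gives $F_h(X\setminus\check K')\le F_h(X)$. Neither operation increases $|X\Delta E|$, and finitely many of them turn $X$ into a set between $I$ and $O^c$. Therefore $F_h(X)\ge F_h(E)$, and (B) holds.

\smallskip
\noindent\emph{Case 2.} There is a periodic foliation $(E_t)$. By Lemma \ref{hb} and Proposition \ref{structure}, it equals $\LL(z)$ for some periodic calibration $z$. Suppose that $E$ is a nonempty local minimizer of $F$. By continuity, we can choose $t\in(0,1)$ such that $|E\setminus E_t|$ is positive and so small that $F(E\cap E_t)\ge F(E)$. By \eqref{sub}, we have $F(E\cup E_t,U)\le F(E_t,U)$ for every large ball $U$. By \eqref{null}, $z$ calibrates $E\cup E_t$. Hence $E\cup E_t=E_s$ for some $s>t$. But $\Reg E_s$ and $\Reg E_t$ then coincide outside a ball, which contradicts Definition \ref{deffol}. So there is no nonempty local minimizer. In particular (B) fails, as one sees by taking $h=0$ and $\Omega=B_{2L}$.

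In the regular cases, define $\tau:\R^d\to(0,1)$ by $x\in\partial E_{\tau(x)}$. By \eqref{dens} the graph of $\tau$ is closed in $\R^d\times[0,1]$, so $\tau$ is continuous. Suppose that $E$ is a compact solution, and let $t=\max_{\overline E}\tau$. Then $E\subset E_t$ and the two boundaries touch. By (M), the contact set is open and closed in the connected hypersurface $\partial E_t$. This is impossible, since $\partial E_t$ is unbounded.
\end{proof}

\begin{cor}\label{equiv}
In the regular cases, the following statements are equivalent.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has a compact solution.
\item[(ii)] There is no periodic foliation.
\item[(iii)] There is $\eps>0$ such that, for every Lipschitz $h$ with $\|h\|_\infty\le\eps$, every ball is contained in a stable compact solution of $\kappa=g+h$ with connected boundary.
\end{itemize}
\end{cor}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Theorem \ref{main}. If (ii) holds, apply (B) to a larger concentric ball. Take the component of $E$ containing the given ball and fill its holes. The boundary of the resulting set is a component of $\partial E$, with the same orientation.
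\end{proof}

\begin{cor}\label{riem}
Let $2\le d\le7$ and let $\R^d/\Z^d$ carry a smooth Riemannian metric. Exactly one of the following holds.
\begin{itemize}
\item[(A)] The torus has a foliation whose leaves lift to planelike area-minimizing hypersurfaces, and its universal cover contains no closed immersed minimal hypersurface.
\item[(B)] Every bounded subset of the universal cover is enclosed by a closed, connected, embedded, stable minimal hypersurface.
\end{itemize}
\end{cor}

\begin{proof}
Apply Corollary \ref{equiv} with $g=0$. The minimal surface equation does not depend on the orientation, so the argument at a maximum point of $\tau$ also excludes immersed hypersurfaces.
\end{proof}

The next statement answers the problem of Schr\"oder mentioned in the introduction.

\begin{cor}
Let $\R^2/\Z^2$ carry a smooth strongly convex Finsler metric, not necessarily reversible. If its universal cover has no simple closed geodesic, then the torus has an oriented geodesic foliation.
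\end{cor}

\begin{proof}
Let $g=0$, and let $\phi(x,p)$ be the Finsler norm at $x$ of the vector obtained by rotating $p$ by $\pi/2$. The energy of a set is the length of its positively oriented boundary, and solutions of $\kappa=0$ are geodesics. We conclude by Corollary \ref{equiv}.
\end{proof}

\subsection{Pinning and generic existence.}

We now return to the Euclidean case, with $d\le7$. Passing to complements exchanges the foliations for $g$ and for $-g$. Hence $\kappa=g$ has a compact solution if and only if $\kappa=-g$ has one.

\begin{cor}\label{pin}
If \eqref{eq} has a compact solution, there are $\eps,L>0$ with the following property. Let $h$ be Lipschitz with $\|h\|_\infty\le\eps$, and let $\Omega_t$ be the level set evolution of an arbitrary open set $\Omega_0$ with normal velocity $g+h-\kappa$. Then
\[
\Omega_t\Delta\Omega_0\subset\{x:\ \dist(x,\partial\Omega_0)\le4L\}\qquad\forall t\ge0.
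\]
\end{cor}

\begin{proof}
Choose $\eps$ and $L$ so that (B) holds for both $g$ and $-g$, and let $\dist(x,\partial\Omega_0)>4L$. If $x\in\Omega_0$, then (B) with $\Omega=B_{2L}(x)$ gives a compact solution $E$ of $\kappa=g+h$ with $x\in E\Subset\Omega_0$. It is stationary, so $x\in\Omega_t$ by the comparison principle \cite{giga}. If $x\notin\Omega_0$, we compare instead with the complement of a compact solution of $\kappa=-g-h$.
\end{proof}

Combining Corollary \ref{equiv} with the volume-constrained minimizers of \cite{gn}, we find that compact solutions of the exact equation \eqref{eq} exist generically.

\begin{thm}\label{generic}
Let $\mathcal G$ be the set of periodic Lipschitz functions with zero average which satisfy \eqref{condg} for some $\Lambda>0$. The functions for which \eqref{eq} has a compact solution form a subset of $\mathcal G$ which is open for the uniform norm, and dense for the $\mathcal C^{0,\alpha}$ norm whenever $\alpha<1/(d-1)$.
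\end{thm}

\begin{proof}
Openness follows from Corollary \ref{equiv}. For density, let $g\in\mathcal G$ have no compact solution, and let $f(v)=\min_{|E|=v}F(E)$. We use the following facts from \cite[Theorem 2.8, Propositions 3.1 and 4.3]{gn}. The minimum is attained by a bounded set $E_v$ with $\mathcal C^2$ boundary, and $f$ is locally Lipschitz. At each point of differentiability, $E_v$ solves $\kappa=g+f'(v)$, and $f'(v)\le0$ would yield a compact solution of \eqref{eq}.

Since $0\le f(v)\le Cv^{(d-1)/d}$, for every large $R$ there is $v\in[R^d,2R^d]$ with
\[
0<\lambda:=f'(v)\le C/R,\qquad P(E_v)\le CR^{d-1}.
\]
The mean curvature of $\partial E_v$ is bounded independently of $R$. By the monotonicity formula and a covering argument, the $\rho$-neighborhood of $\partial E_v$ has volume at most $C\rho R^{d-1}$ for $\rho\le1$. We choose $\rho=cR^{1-d}$ so that this volume is at most $1/2$. The periodic function
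\[
\psi(x)=\big(1-\rho^{-1}\dist(x,\partial E_v+\Z^d)\big)^+
\]
then has average $\bar\psi\le1/2$. The function $h=\lambda(\psi-\bar\psi)/(1-\bar\psi)$ has zero average and equals $\lambda$ on $\partial E_v$, so $E_v$ solves $\kappa=g+h$. Moreover
\[
\|h\|_{\mathcal C^{0,\alpha}}\le C\lambda\rho^{-\alpha}\le CR^{\alpha(d-1)-1}\to0.
\]
Finally, $\int_Eh\,dx\le C\|h\|_\infty P(E,Q)$ for $E\subset Q$ by the relative isoperimetric inequality, so that $g+h\in\mathcal G$ for large $R$.
\end{proof}

\begin{rem}
Density fails in the smooth topology. By Moser's stability theorem \cite{moser}, a foliation by hyperplanes with Diophantine normal persists under small smooth perturbations of the energy. Hence (A) holds for every $g$ with zero average which is close enough to zero in $\mathcal C^\infty$.
\end{rem}

\begin{rem}
Assumption \eqref{sigma} cannot simply be dropped. Let $g=g(x_1)$ be smooth with zero average, and suppose that $\int_a^bg>2$ for some $a<b$. Wide cylinders $[a,b]\times B_R$ have negative energy, so no unit field has divergence $g$ and there is no foliation by solutions. There is no stable compact solution either, because $\nu\cdot e_2$ would be a Jacobi field changing sign on each component of its boundary.
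\end{rem}

\end{document}
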